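\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\providecommand{\norm}[1]{\left\lVert#1\right\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A short proof of uniqueness from a passive measurement]{A short proof of uniqueness for the wave equation from a single passive boundary measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kian and Liu proved that one passive boundary measurement of a wave in $\R^3$ determines both its initial value and a piecewise constant wave speed whose inclusions are disjoint balls of a common radius. We give a short, self-contained proof of this theorem. The speed is obtained from a first order expansion of the Laplace transform at small positive frequency, and the initial value from a spectral radius argument. The proof uses no analytic continuation of the resolvent and no theory of point source problems. It also covers their results on inclusions with holes, and it does not need their bound on the contrast of the speed. As a supplement, we show that their non-degeneracy condition can be replaced by the assumption that the source is not zero.
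\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and let $b_0>0$ be fixed. We study the initial value problem
\begin{equation}\label{eq1}
\left\{\begin{array}{ll}
c^{-2}(x)\partial_t^2u-\Delta u=0 & \textrm{in }\R_+\times\R^3,\\
u(0,\cdot)=f,\quad \partial_tu(0,\cdot)=0 & \textrm{in }\R^3.
\end{array}\right.
\end{equation}
Throughout, the speed $c$ is measurable, is bounded above and below by positive constants, and equals $b_0$ outside $\overline\Omega$. The source $f\in H^1(\R^3)$ is supported in $\overline\Omega$. Then \eqref{eq1} has exactly one solution in $C([0,\infty);H^1(\R^3))\cap C^1([0,\infty);L^2(\R^3))$, and one can ask:
\begin{center}
\textbf{(IP)} \emph{Does the trace of $u$ on $\R_+\times\partial\Omega$ determine both $c$ and $f$?}
\end{center}

The question comes from thermoacoustic and photoacoustic tomography, where $f$ is the pressure to be imaged and the sound speed of the tissue is seldom known. For a known speed, see \cite{SU1}. When both are unknown, the linearized problem is unstable \cite{SU2}, and the available uniqueness theorems assume some structure. Liu and Uhlmann \cite{LU} approached (IP) by testing a low frequency expansion against harmonic functions. Knox and Moradifam \cite{KM} obtained in this way the harmonic moments of $c^{-2}$ when $\int c^{-2}f\,dx\neq0$. Kian and Uhlmann \cite{KU} treated all nonzero sources under a monotonicity condition on the speeds. These three works rely on decay of the wave in time.

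Kian and Liu \cite{KL} solved (IP), with no decay assumption, for piecewise constant speeds with spherical inclusions at unknown positions. Their proof, the only one we know of, has four stages. They continue the cutoff resolvent holomorphically to a disc around zero, assuming $\norm{c}_{L^\infty}<\sqrt2\,b_0$. They use limiting absorption and the Sommerfeld condition to identify the first Taylor coefficients, and extract harmonic moments from the fourth. They locate the inclusions by solving an elliptic point source problem, by means of transposition solutions and unique continuation. Finally, they quote \cite[Theorem 8.1]{KU} to recover $f$.

In the proof below, the first two stages are replaced by an exact identity at real frequencies and the inequality $|e^{-s}-1+s|\leq s^2/2$ for $s\geq0$. The third is replaced by one explicit polynomial. The fourth is proved directly, from the fact that a self-adjoint operator of spectral radius zero vanishes. Only textbook facts are used.

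We state the results and credit the ideas we borrow in Section~\ref{sect:2}. Sections~\ref{sect:3} and~\ref{sect:4} contain the whole proof of the uniqueness theorems of \cite{KL}. Section~\ref{sect:5}, which is not needed for that purpose, extends them to all nonzero sources.

\section{Main results}\label{sect:2}

We compare two pairs $(c_j,f_j)$, $j=1,2$, and write $u_j$ for the corresponding solutions of \eqref{eq1}. An index $j$ on any other object refers to the same pair.

\begin{Def}\label{d1}
The pair $(c,f)$ is \emph{non-degenerate} if $\int_{\R^3}c^{-2}f\,dx\neq0$.
\end{Def}

The main theorem concerns speeds
\begin{equation}\label{c}
c=b_0+\sum_{k=1}^N(b_k-b_0)\one_{B(a_k,r_k)},
\end{equation}
where the open balls $B(a_k,r_k)\subset\Omega$ are pairwise disjoint and $b_k\in(0,\infty)\setminus\{b_0\}$ for $k\geq1$. The number $N$, the centers $a_k$ and the values $b_k$ are unknown.

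\begin{Thm}\label{t1}
Let $c_1$ and $c_2$ have the form \eqref{c}, with all radii equal to the same $r>0$, and let $(c_1,f_1)$ be non-degenerate. Then
\begin{equation}\label{imp}
u_1=u_2\ \textrm{ on }\R_+\times\partial\Omega\quad\Longrightarrow\quad c_1=c_2\ \textrm{ and }\ f_1=f_2.
\end{equation}
\end{Thm}

This contains \cite[Theorem 2.1]{KL}, where both pairs are assumed to be non-degenerate and to satisfy $\norm{1-c_j^2/b_0^2}_{L^\infty}<1$. The same proof gives the other uniqueness results of \cite{KL}, namely Corollary 2.1 and Theorems 2.2 and 2.3 there. By a \emph{hole} of an open ball we mean a closed ball contained in it.

\begin{cor}\label{c1}
If $(c_1,f_1)$ is non-degenerate, then \eqref{imp} also holds in each of the following cases.
\begin{enumerate}
\item[(i)] Both speeds have the form \eqref{c}. For each $k\leq\min(N_1,N_2)$, either $b_k^1=b_k^2$ or $r_k^1=r_k^2$. If $\min(N_1,N_2)\geq2$, the sequences $(a_k^1)_k$ and $(a_k^2)_k$ are increasing for a common partial order.
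\item[(ii)] $c_j=b_0+(b_1-b_0)\one_{\omega_j}$ with a common value $b_1\neq b_0$. The set $\omega_j$ is a finite union of disjoint balls, minus finitely many holes with disjoint interiors, and the centers of these balls and holes are distinct.
\item[(iii)] $c_j$ is obtained from a speed \eqref{c} with all radii equal to $r$ by resetting it to $b_0$ on one hole $\overline{B(y_k^j,s)}$ of each ball. The radii $r>s>0$ do not depend on $j$ or $k$.
\end{enumerate}
\end{cor}

A zero source carries no information about the speed. With an additional argument, we show that it is the only such source for these classes.

\begin{Thm}\label{t2}
Theorem \ref{t1} and Corollary \ref{c1} remain true when the non-degeneracy of $(c_1,f_1)$ is replaced by $f_1\not\equiv0$.
\end{Thm}

Several ingredients of the proofs come from earlier work. The plan of finding the harmonic moments of $c^{-2}$ is that of \cite{LU,KM}, and the use of the mean value property is from \cite{KL}. The integral equation at positive frequency and the absorption step in Lemma~\ref{l1} appear in Moradifam's work on sparse sources \cite[Proposition 2.2]{Mo}, which computes the term of order zero. Gao, Liu and Liu \cite{GLL} use a third order expansion of this kind in elasticity. Identity \eqref{exact} is stated for Taylor coefficients in \cite{KU}, and a time domain form is used in \cite{CJLTZ}. Separating points by complex harmonic polynomials goes back to El Badia and Ha-Duong \cite{EH}, and the product we use is also in \cite[Section 3]{Mo}. Inequality \eqref{carl} is the classical Carleman estimate with linear weight (see, e.g., \cite{BU}), and estimating a symmetric operator through a second norm is an old device \cite{La}. Theorem~\ref{t2} borrows from \cite{KU} the idea of using the first nonzero Taylor coefficient of a given parity.

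Our contribution is to use \eqref{exact} at each real frequency, so that a first order expansion suffices for Theorem~\ref{t1}, together with the proof of Lemma~\ref{l3} and Theorem~\ref{t2}. The separate stability estimate for one inclusion, \cite[Theorem 2.4]{KL}, is not treated here.

\section{Low frequency representation}\label{sect:3}

Replacing $u(t,x)$ by $u(t/b_0,x)$ replaces $c$ by $c/b_0$, so we assume from now on that $b_0=1$. Fix a ball $B=B(0,R)$ containing $\overline\Omega$, and put
$$\rho=c^{-2},\qquad q=\rho-1,\qquad m=\int_{\R^3}\rho f\,dx.$$
The operator $L=-c^2\Delta$ with domain $H^2(\R^3)$ is self-adjoint and nonnegative in $H=L^2(\R^3;\rho\,dx)$, since it is the operator of the form $\int|\nabla v|^2dx$ on $H^1(\R^3)$. The solution of \eqref{eq1} is $u(t)=\cos(t\sqrt L)f$, which is bounded in $H^1(\R^3)$. For $p>0$ we set
$$U_p=\frac1p\int_0^\infty e^{-pt}u(t)\,dt=(L+p^2)^{-1}f.$$
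The integral converges in $H^1(\R^3)$, and $U_p\in H^2(\R^3)$ satisfies
\begin{equation}\label{eq2}
-\Delta U_p+p^2\rho U_p=\rho f\quad\textrm{in }\R^3.
\end{equation}

The first lemma says that the term of $U_p$ linear in $p$ does not depend on $x$. Write $G_p(x)=e^{-p|x|}/(4\pi|x|)$.

\begin{lem}\label{l1}
As $p\downarrow0$,
\begin{equation}\label{exp}
U_p=G_0*(\rho f)-\frac{m}{4\pi}\,p+O(p^2)\quad\textrm{in }L^2(B).
\end{equation}
\end{lem}

\begin{proof}
The inverse of $-\Delta+p^2$ on $L^2(\R^3)$ is convolution with $G_p$, so \eqref{eq2} gives
\begin{equation}\label{LS}
U_p=G_p*(\rho f)-p^2G_p*(qU_p).
\end{equation}
Both $f$ and $q$ vanish outside $B$. Since $0<G_p\leq G_0\in L^1_{loc}(\R^3)$, convolution with $G_p$ is bounded on $L^2(B)$ uniformly in $p$. Hence $\norm{U_p}_{L^2(B)}\leq C+Cp^2\norm{U_p}_{L^2(B)}$. So $U_p$ stays bounded in $L^2(B)$ as $p\downarrow0$, and the last term of \eqref{LS} is $O(p^2)$. In the remaining term, use
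\[\Big|G_p(x)-G_0(x)+\frac p{4\pi}\Big|\leq\frac{p^2|x|}{8\pi}.\qedhere\]
\end{proof}

\begin{lem}\label{l2}
Assume that $u_1=u_2$ on $\R_+\times\partial\Omega$. Then $U_{1,p}=U_{2,p}$ outside $\overline\Omega$ for all $p>0$, and every harmonic polynomial $h$ satisfies
\begin{equation}\label{mom}
m_1\int_B(q_1-q_2)h\,dx=0.
\end{equation}
\end{lem}

\begin{proof}
The function $W=U_{1,p}-U_{2,p}$ has zero trace on $\partial\Omega$ and solves $-\Delta W+p^2W=0$ in $\R^3\setminus\overline\Omega$. Multiplying by $\overline W$ and integrating over this set shows that $W=0$ there. Thus $W\in H^2(\R^3)$ has compact support in $B$, and $\int_Bh\,\Delta W\,dx=0$. By \eqref{eq2}, this reads
$$p^2\int_B(\rho_1U_{1,p}-\rho_2U_{2,p})h\,dx=\int_B(\rho_1f_1-\rho_2f_2)h\,dx.$$
The right side does not depend on $p$, and the left side tends to $0$ with $p$ by Lemma~\ref{l1}. So both sides vanish. The right side with $h=1$ gives $m_1=m_2$, and the left side gives
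\begin{equation}\label{exact}
\int_B(\rho_1U_{1,p}-\rho_2U_{2,p})h\,dx=0,\qquad p>0.
\end{equation}
Insert \eqref{exp} into \eqref{exact}. The coefficient of $p$ must vanish, and this is \eqref{mom}.
\end{proof}

\section{Proof of Theorem \ref{t1} and Corollary \ref{c1}}\label{sect:4}

We begin with the lemma that recovers the source once the speed is known.

\begin{lem}\label{l3}
Let $g\in H$. If $(L+p^2)^{-1}g$ vanishes outside $B$ for all $p>0$, then $g=0$.
\end{lem}

\begin{proof}
For $\tau>0$ let $\norm v_\tau=\norm{e^{\tau x_1}v}_{L^2(\R^3)}$. Every $v\in H^2(\R^3)$ that vanishes outside $B$ satisfies
\begin{equation}\label{carl}
\tau\norm v_\tau\leq R\norm{\Delta v}_\tau.
\end{equation}
Indeed, put $w=e^{\tau x_1}v$, so that $e^{\tau x_1}\Delta v=(\Delta+\tau^2-2\tau\partial_1)w$. The symbol of this operator has imaginary part $-2\tau\xi_1$, whence $\norm{\Delta v}_\tau\geq2\tau\norm{\partial_1w}_{L^2}$. Also $\norm w_{L^2}^2=-\int x_1\partial_1|w|^2dx\leq2R\norm w_{L^2}\norm{\partial_1w}_{L^2}$, and \eqref{carl} follows.

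Let $T=(L+1)^{-1}$ and let $X$ be the closed span in $H$ of the functions $T^kg$, $k\geq1$. Up to constant factors, these are the derivatives of $s\mapsto(L+s)^{-1}g$ at $s=1$. So all elements of $X$ vanish outside $B$, and each $\norm\cdot_\tau$ is an equivalent norm on $X$. For $\psi\in X$, the function $v=T\psi$ lies in $X\cap H^2(\R^3)$ and satisfies $\Delta v=\rho(v-\psi)$. With $M=R\norm\rho_{L^\infty}$, inequality \eqref{carl} therefore gives
$$\norm{T\psi}_\tau\leq\frac M{\tau-M}\norm\psi_\tau,\qquad\psi\in X,\quad\tau>M.$$
Equivalent norms give the same spectral radius. Letting $\tau\to\infty$, we see that $T|_X$ has spectral radius zero. But $T|_X$ is self-adjoint for the scalar product of $H$, so $T|_X=0$. Thus $T^2g=0$, and $g=0$ because $T$ is injective.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t1}}]
Assume that $u_1=u_2$ on $\R_+\times\partial\Omega$. With $\beta_k^j=(b_k^j)^{-2}-1\neq0$ we have
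\begin{equation}\label{q}
q_j=\sum_k\beta_k^j\,\one_{B(a_k^j,r_k^j)}.
\end{equation}
Define the measures
\begin{equation}\label{mu}
\mu_j=\sum_k\beta_k^j\,(r_k^j)^3\,\delta_{a_k^j}.
\end{equation}
Since $m_1\neq0$, the mean value property turns \eqref{mom} into $\int h\,d\mu_1=\int h\,d\mu_2$ for all harmonic polynomials $h$.

Let $Z$ be the finite set of all centers $a_k^j$. Choose orthonormal vectors $e,e'\in\R^3$ such that $e\times e'$ is parallel to no segment joining two points of $Z$, and put $\zeta=e+ie'$. Then $x\mapsto\zeta\cdot x$ is injective on $Z$, and every polynomial in $\zeta\cdot x$ is harmonic because $\zeta\cdot\zeta=0$. For $a\in Z$, the harmonic polynomial
$$h(x)=\prod_{z\in Z\setminus\{a\}}\zeta\cdot(x-z)$$
vanishes on $Z\setminus\{a\}$ but not at $a$. Hence $\mu_1(\{a\})=\mu_2(\{a\})$, that is, $\mu_1=\mu_2$.

The atoms of $\mu_j$ are the centers $a_k^j$, and their masses $\beta_k^jr^3$ determine the values $b_k^j$. So $c_1=c_2$. Now $(L+p^2)^{-1}(f_1-f_2)=U_{1,p}-U_{2,p}$ vanishes outside $B$ by Lemma~\ref{l2}, and Lemma~\ref{l3} gives $f_1=f_2$.
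\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{c1}}]
In each case $q_j$ has the form \eqref{q} almost everywhere, if a hole is counted as a ball with the opposite coefficient. The proof of $\mu_1=\mu_2$ applies to any such sum, and $c_1=c_2$ implies $f_1=f_2$ as before. It remains to read the speed from the measure.

(i) The two sets of centers coincide, and a finite chain has only one increasing enumeration. So $N_1=N_2$, $a_k^1=a_k^2$ and $\beta_k^1(r_k^1)^3=\beta_k^2(r_k^2)^3\neq0$. One of the two factors agrees by assumption, hence so does the other.

(ii) The positive atoms of $\mu_j/(b_1^{-2}-1)$ are the centers of the balls, and the negative atoms are the centers of the holes. The absolute values of their masses are the cubes of the radii.

(iii) We omit $j$. Each $a_k$ is an atom, and the only other possible atom in $B(a_k,r)$ is $y_k$. If $y_k\neq a_k$, then $0<|\mu(\{y_k\})|<|\mu(\{a_k\})|$. So the $a_k$ are exactly the atoms with no atom of larger absolute mass at distance less than $r$. The point $y_k$ is the second atom in $B(a_k,r)$ if there is one, and is $a_k$ otherwise. Finally, $\mu(B(a_k,r))=(b_k^{-2}-1)(r^3-s^3)$ determines $b_k$.
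\end{proof}

\section{Proof of Theorem \ref{t2}}\label{sect:5}

When $m=0$, a later odd power of $p$ takes over the role of the linear term in \eqref{exp}. We use two more classical facts.
\begin{itemize}
\item Rellich's lemma \cite[Chapter 2]{CK}: if $\kappa>0$, $\Delta v+\kappa^2v=0$ outside $\overline B$ and $v=o(|x|^{-1})$ uniformly at infinity, then $v=0$ outside $\overline B$.
\item The spaces $\mathcal H_d$ of homogeneous harmonic polynomials of degree $d$ are irreducible under rotations, and are mutually orthogonal on every ball centered at $0$ \cite[Chapter IV]{SW}.
\end{itemize}

Let $K_p$ be convolution with $G_p$ on $L^2(B)$, now for $p\in\mathbb C$. It is an entire function $\sum_np^nK^{(n)}$, where $K^{(n)}$ has kernel $(-1)^n|x-y|^{n-1}/(4\pi n!)$. On a small disc around $0$ we can thus define the holomorphic $L^2(B)$-valued functions
$$V_p=(1+p^2K_pq)^{-1}K_p(\rho f)=\sum_{n\geq0}p^nV^{(n)},\qquad F_p=\rho f-p^2qV_p=\sum_{n\geq0}p^nF^{(n)}.$$
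Here $F_p$ is supported in $\overline\Omega$ and $V_p=K_pF_p$. For small $p>0$, \eqref{LS} shows that $V_p=U_p|_B$ and that $U_p=G_p*F_p$ in $\R^3$.

\begin{lem}\label{l4}
If $f\not\equiv0$, then $V^{(n)}\neq0$ for some odd $n$. For the least such $n$, $V^{(n)}$ is a harmonic polynomial.
\end{lem}

\begin{proof}
Suppose that $V_p$ is even in $p$. Then so is $F_p$, and $(G_p-G_{-p})*F_p=0$ in $B$. The kernel $G_p-G_{-p}$ is an entire function of $x$, so this equality holds in $\R^3$. Take $p=i\kappa$ with $\kappa>0$ small, and let $v=G_p*F_p=G_{-p}*F_p$. Differentiating the two kernels gives $(\partial_{|x|}\pm p)v=O(|x|^{-2})$ for both signs. Hence $v=O(|x|^{-2})$, and $v=0$ outside $\overline B$ by Rellich's lemma. For fixed $x\notin\overline B$, the function $p\mapsto(G_p*F_p)(x)$ is holomorphic, so it vanishes on the whole disc. Thus $U_p=0$ outside $B$ for small $p>0$, and for all $p>0$ by analyticity of the resolvent. Lemma~\ref{l3} gives $f=0$, which proves the first claim.

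Let $n$ be the least odd index with $V^{(n)}\neq0$, and set $V^{(-1)}=0$. For odd $\ell\leq n$ we have $F^{(\ell)}=-qV^{(\ell-2)}=0$. So only terms with $n-\ell$ odd contribute to $V^{(n)}=\sum_{\ell\leq n}K^{(n-\ell)}F^{(\ell)}$. Their kernels are polynomials, hence so is $V^{(n)}$. By \eqref{eq2}, $\Delta V^{(n)}=\rho V^{(n-2)}=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t2}}]
Assume that $u_1=u_2$ on $\R_+\times\partial\Omega$, and let $n$ be the least odd index for which $V_1^{(n)}$ or $V_2^{(n)}$ is nonzero. By Lemma~\ref{l4}, this index exists and both functions are harmonic polynomials. They agree on $B\setminus\overline\Omega$ by Lemma~\ref{l2}, so they are the same polynomial $P\neq0$. The coefficient of $p^n$ in \eqref{exact} gives
\begin{equation}\label{momP}
\int_B(q_1-q_2)Ph\,dx=0\quad\textrm{for all harmonic polynomials }h.
\end{equation}

Let $d$ be the degree of $P$ and $P_d\in\mathcal H_d$ its leading part. As $\zeta=e+ie'$ ranges over all orthonormal pairs, the functions $(\zeta\cdot x)^d$ span $\mathcal H_d$, by irreducibility. Since $\overline{P_d}\in\mathcal H_d$, the number
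$$\gamma=\int_{B(0,1)}P_d(x)(\zeta\cdot x)^d\,dx$$
is nonzero for a nonempty open set of pairs. Let $Z$ be the set of centers in \eqref{q}, and choose a pair in this open set for which $x\mapsto\zeta\cdot x$ is injective on $Z$. For $a\in Z$, take
$$h(x)=\big(\zeta\cdot(x-a)\big)^d\prod_{z\in Z\setminus\{a\}}\left(\frac{\zeta\cdot(x-z)}{\zeta\cdot(a-z)}\right)^{d+1}.$$
Expand $P$ and $h$ in homogeneous harmonic polynomials about a point $z\in Z$. The expansion of $P$ ends with $P_d(x-z)$. That of $h$ starts in degree $d+1$ if $z\neq a$, and starts with $(\zeta\cdot(x-a))^d$ if $z=a$. By orthogonality, for every $r>0$,
$$\int_{B(a,r)}Ph\,dx=\gamma\,r^{2d+3},\qquad\int_{B(z,r)}Ph\,dx=0\quad(z\in Z\setminus\{a\}).$$
So \eqref{momP} yields $\mu_1=\mu_2$, with the exponent $3$ in \eqref{mu} replaced by $2d+3$. In Section~\ref{sect:4}, the passage from $\mu_1=\mu_2$ to $c_1=c_2$ used only that $r\mapsto r^3$ is positive and strictly increasing. Hence $c_1=c_2$, and Lemmas~\ref{l2} and~\ref{l3} give $f_1=f_2$.
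\end{proof}

\begin{thebibliography}{99}

\bibitem{BU} A.~L. Bukhgeim and G. Uhlmann, \emph{Recovering a potential from partial Cauchy data}, Comm. Partial Differential Equations \textbf{27} (2002), 653--668.

\bibitem{CJLTZ} L. Chen, Y. Jiang, H. Liu, L. Tao and S. Zheng, \emph{Recovering evolution equations from a single finite-time passive boundary observation}, preprint (2026), arXiv:2612.41718.

\bibitem{CK} D. Colton and R. Kress, \emph{Inverse Acoustic and Electromagnetic Scattering Theory}, 3rd ed., Springer, 2013.

\bibitem{EH} A. El Badia and T. Ha-Duong, \emph{An inverse source problem in potential analysis}, Inverse Problems \textbf{16} (2000), 651--663.

\bibitem{GLL} Y. Gao, H. Liu and Y. Liu, \emph{Low-frequency passive identification of structured elastic density and initial states}, preprint (2026), arXiv:2609.14215.

\bibitem{KL} Y. Kian and H. Liu, \emph{Uniqueness and stability in determining the wave equation from a single passive boundary measurement}, Comm. Partial Differential Equations \textbf{51} (2026). Statements and numbering are quoted from arXiv:2507.10012.

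\bibitem{KU} Y. Kian and G. Uhlmann, \emph{Determination of the sound speed and an initial source in photoacoustic tomography}, Trans. Amer. Math. Soc. \textbf{378} (2025); arXiv:2302.03457.

\bibitem{KM} C. Knox and A. Moradifam, \emph{Determining both the source of a wave and its speed in a medium from boundary measurements}, Inverse Problems \textbf{36} (2020), 025002.

\bibitem{La} P.~D. Lax, \emph{Symmetrizable linear transformations}, Comm. Pure Appl. Math. \textbf{7} (1954), 633--647.

\bibitem{LU} H. Liu and G. Uhlmann, \emph{Determining both sound speed and internal source in thermo- and photo-acoustic tomography}, Inverse Problems \textbf{31} (2015), 105005.

\bibitem{Mo} A. Moradifam, \emph{Localization of sparse passive sources with unknown wave speed from low-frequency boundary data}, preprint (2026), arXiv:2611.39884.

\bibitem{SU1} P. Stefanov and G. Uhlmann, \emph{Thermoacoustic tomography with variable sound speed}, Inverse Problems \textbf{25} (2009), 075011.

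\bibitem{SU2} P. Stefanov and G. Uhlmann, \emph{Instability of the linearized problem in multiwave tomography of recovery both the source and the speed}, Inverse Probl. Imaging \textbf{7} (2013), 1367--1377.

\bibitem{SW} E.~M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

\end{thebibliography}

\end{document}
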